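\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\F{{\mathbb F}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[A sum-product estimate from one determinant]{A sum-product estimate in prime fields from one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every $A\subseteq\F_p$ with $|A|\le p^{2/3}$ satisfies
$$
\max\{|A\pm A|,|AA|\}\ge \tfrac18|A|^{5/4}.
$$
This contains the theorem of Chen, Kerr and Mohammadi, which has exponent $39/32$ for $|A|\le p^{64/117}$. Up to the constant, the estimate is a known consequence of the Szemer\'edi--Trotter theorem of Lewko and of Miao and Xie. Our proof uses no incidence theorem. It counts the zeros of one determinant in one variable, and needs only linear algebra and the fact that a nonzero polynomial has no more zeros than its degree.
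\end{abstract}

\maketitle

\section{Introduction}

For a prime $p$ and a set $A$ in the field $\F_p$ with $p$ elements, write
$$
A\pm A=\{a\pm b: a,b\in A\}\quad\text{and}\quad AA=\{ab: a,b\in A\}.
$$
The sum-product problem, posed for the integers by Erd\H{o}s and Szemer\'edi~\cite{ES}, asks how small these sets can be simultaneously. Bourgain, Katz and Tao~\cite{BKT} proved that one of $A+A$ and $AA$ has at least $|A|^{1+\delta}$ elements, with $\delta=\delta(\varepsilon)>0$, when $p^{\varepsilon}<|A|<p^{1-\varepsilon}$. In the other direction, there are sets of every size with
\begin{equation}\label{eq:upper}
\max\{|A+A|,|AA|\}\ll (p|A|)^{1/2},
\end{equation}
see~\cite{Gar}.

Roche-Newton, Rudnev and Shkredov~\cite{RRS} obtained the exponent $6/5$ from Rudnev's point-plane bound~\cite{Rud}, and Shakan and Shkredov~\cite{ShSh} were the first to exceed it. Chen, Kerr and Mohammadi~\cite[Theorem~1]{CKM} then showed that
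\begin{equation}\label{eq:CKM}
\max\{|A\pm A|,|AA|\}\gtrsim |A|^{39/32}\qquad\text{for } |A|\le p^{64/117}.
\end{equation}
Their proof combines the point-plane bound, the point-line bound of Stevens and de Zeeuw~\cite{SdZ}, the eigenvalue method and the Pl\"unnecke--Ruzsa inequality. In shorter ranges of $|A|$, the exponent was raised to $11/9$ by Rudnev, Shakan and Shkredov~\cite{RSS} and to $5/4$ by Mohammadi and Stevens~\cite{MS}.

Recently Lewko~\cite{Lew} and, independently, Miao and Xie~\cite{MX} proved a Szemer\'edi--Trotter theorem in positive characteristic. With the argument of Elekes~\cite{El}, it gives the exponent $5/4$ for $|A|\le p^{2/3}$, see~\cite[Theorem~1.6]{MX}. Lewko also obtains larger exponents for smaller sets. Both proofs of the incidence theorem construct a polynomial in three variables, pass to its squarefree part, and apply a B\'ezout-type bound to this polynomial and a derivative of it. Each also needs a separate incidence count for exceptional factors. We refer to Yu~\cite{Yu} for a comparison. A two-page proof of the incidence theorem is given in~\cite{Two}. We have seen only extracts of that paper and cannot compare its method with ours.

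Here we prove the exponent $5/4$, and hence~\eqref{eq:CKM}, directly. We attach to the grid $(A\pm A)\times AA$ a square matrix of polynomials in one variable $z$. Because the grid is a Cartesian product, the lowest term of the determinant is of Vandermonde type, so the determinant is not zero. Each of Elekes' lines then forces a zero of high order, and comparison with the degree finishes the proof. There is no factorisation of polynomials in several variables, no resultant or B\'ezout theorem, and no energy estimate or dyadic decomposition. The price is that we do not obtain an incidence bound for general point sets.

Several ideas are borrowed. The lines are those of~\cite{El}. Treating the slope as a variable comes from~\cite{Lew,MX}, and the degree count in Lemma~\ref{lem:rank} is a dual form of one in~\cite{Lew}. The auxiliary polynomial with zeros of high order is in the style of Stepanov's method, see~\cite{HBK}. Comparing the size of a determinant with its forced vanishing is the principle of~\cite{BP,LMN}, and Lemma~\ref{lem:nonzero} was suggested by the zero lemma in~\cite{LMN}. No result from these papers is used in the proof.

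\subsection*{Asymptotic notation}
The relation $U\ll V$ means that $U/V$ is at most an absolute constant, and $\gtrsim$ denotes a lower bound up to a constant and a fixed power of $\log|A|$. All bounds proved below are explicit.

\section{Main results}

Each statement holds for each choice of sign separately.

\begin{theorem}\label{thm:main}
For every $A\subseteq\F_p$ we have
$$
|A\pm A||AA|\ge\tfrac1{64}\min\{|A|^{5/2},\,p|A|\}.
$$
\end{theorem}

By~\eqref{eq:upper}, this is sharp up to the constant for sums when $|A|\ge p^{2/3}$. For smaller sets the minimum is $|A|^{5/2}$, and taking square roots gives the following.

\begin{cor}\label{cor:main}
If $A\subseteq\F_p$ and $|A|\le p^{2/3}$, then
$$
\max\{|A\pm A|,|AA|\}\ge\tfrac18|A|^{5/4}.
$$
\end{cor}

Since $5/4>39/32$ and $2/3>64/117$, Corollary~\ref{cor:main} implies~\eqref{eq:CKM} in its full range and without logarithms. It also covers the range $|A|\le p^{32/55}$ obtained for differences in~\cite[Theorem~2]{CKM}.

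\section{Preliminaries}

Given nonempty sets $X\subseteq\F_p$ and $T\subseteq\F_p\setminus\{0\}$ and a polynomial $Q\in\F_p[x,u]$, form the row vector
\begin{equation}\label{eq:v}
v(x,u)=\Bigl(u^i\,\frac{\partial^jQ}{\partial u^j}(x,u)\Bigr)_{0\le i<|X|,\ 0\le j<|T|}.
\end{equation}
Let $\Delta\in\F_p[z]$ be the determinant of the square matrix with rows
\begin{equation}\label{eq:rows}
v(s,s+zt),\qquad (s,t)\in X\times T.
\end{equation}

\begin{lemma}\label{lem:nonzero}
Suppose that $\deg_uQ<p$ and that, for each $s\in X$, the polynomial $Q(s,u)$ is nonzero and divisible by $(u-s)^{|T|}$. Then $\Delta\ne0$.
\end{lemma}

\begin{proof}
Let $\gamma_s(u-s)^{r_s}$ be the lowest nonzero term of $Q(s,u)$ in powers of $u-s$. Since $|T|\le r_s<p$, the products
$$
\rho_{s,j}=r_s(r_s-1)\cdots(r_s-j+1),\qquad 0\le j<|T|,
$$
are nonzero in $\F_p$. The entry in row $(s,t)$ and column $(i,j)$ is
$$
(zt)^{r_s-j}\bigl(\gamma_s\rho_{s,j}s^i+\text{a multiple of }z\bigr).
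$$
Divide row $(s,t)$ by $\gamma_s(zt)^{r_s}$, multiply column $(i,j)$ by $z^j$, and then put $z=0$. This gives the matrix $(\rho_{s,j}s^it^{-j})$, and it suffices to show that its columns are independent.

A linear relation among them has the form
$$
\sum_{0\le j<|T|}\rho_{s,j}f_j(s)\,t^{-j}=0\qquad\text{for all }(s,t)\in X\times T,
$$
with polynomials $f_j$ of degree less than $|X|$. For fixed $s$, the left side is a polynomial in $t^{-1}$ of degree less than $|T|$ with $|T|$ zeros. Hence $f_j(s)=0$ for every $j$. Each $f_j$ therefore has $|X|$ zeros and vanishes identically.
\end{proof}

The next lemma will produce zeros of $\Delta$.

\begin{lemma}\label{lem:rank}
Suppose that $\deg_xQ<d$, let $b,c\in\F_p$, and let $w$ be a variable. Modulo $w^d$, the vectors
$$
v\bigl(s,\,b+cw(s-b)\bigr),\qquad s\in\F_p,
$$
span a space of dimension at most $2d$ over $\F_p$.
\end{lemma}

\begin{proof}
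Each entry of $v$ is a linear combination of terms $x^k(u-b)^l$ with $k<d$. Such a term becomes $s^k(s-b)^l(cw)^l$. This vanishes modulo $w^d$ if $l\ge d$, and has degree less than $2d$ in $s$ otherwise. So our vector is congruent to $\sum_{0\le h<2d}s^hv_h(w)$, where the vectors $v_h(w)$ do not depend on $s$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The theorem is trivial for $|A|\le4$. Otherwise $A$ contains $4d$ nonzero elements, where $d=\lfloor(|A|-1)/4\rfloor\ge|A|/8$, and we replace $A$ by the set of these elements. Let $B=A$ or $B=-A$ according to the sign, and put
$$
S=A+B,\qquad T=AA,\qquad m=|S||T|.
$$
It suffices to prove that $m\ge pd$ or $m^2\ge8d^5$. Assume that $m<pd$.

There are $d(\lfloor m/d\rfloor+1)>m$ monomials $x^ku^l$ with $k<d$ and $l\le m/d$. Hence some nonzero $Q\in\F_p[x,u]$ with
$$
\deg_xQ<d,\qquad \deg_uQ\le m/d<p
$$
satisfies the $m$ homogeneous linear conditions
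$$
(u-s)^{|T|}\mid Q(s,u)\qquad\text{for all }s\in S.
$$
Let $X$ be the set of $s\in S$ for which $Q(s,u)$ is not the zero polynomial. As $Q\neq0$ and $\deg_xQ<d$, we have $|S\setminus X|<d$. Define $v$ and $\Delta$ by~\eqref{eq:v} and~\eqref{eq:rows}. Then $\Delta\ne0$ by Lemma~\ref{lem:nonzero}. The matrix has at most $m$ rows, and its entries have degree at most $|S|+m/d\le2m/d$, because $|T|\ge d$. Thus
\begin{equation}\label{eq:degree}
\deg\Delta\le 2m^2/d.
\end{equation}

Now fix $c\in A$ and put $w=z+1/c$. For $b\in B$, let
$$
R_b=\{(s,t)\in X\times T:\ t=c(s-b)\}.
$$
These $4d$ sets are disjoint. Moreover $|R_b|\ge3d$, since $R_b$ contains $(a+b,ac)$ whenever $a\in A$ and $a+b\in X$. For $(s,t)\in R_b$ we have
$$
s+zt=b+cw(s-b).
$$
By Lemma~\ref{lem:rank}, we may choose $2d$ of the rows indexed by $R_b$ whose $\F_p$-span contains all these rows modulo $w^d$. Subtracting combinations of the chosen rows from the others leaves $\Delta$ unchanged and makes at least $d$ rows divisible by $w^d$. Doing this for every $b\in B$ produces at least $4d^2$ such rows. Hence $\Delta$ has a zero of order at least $4d^3$ at $z=-1/c$.

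There are $4d$ choices of $c$, so~\eqref{eq:degree} gives
$$
16d^4\le\deg\Delta\le 2m^2/d.
$$
Therefore $m^2\ge8d^5$, as required. \qed

\begin{remark}
The prime $p$ is used only to ensure that $\rho_{s,j}\ne0$. The same proof gives Theorem~\ref{thm:main} for finite subsets of any field of characteristic $p$, and in characteristic zero with the term $p|A|$ omitted.
\end{remark}

\end{document}
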